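\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,esint}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\D}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\am}{\mathsf{a}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rea}{Re}

\title[Sharp Unique Continuation for Sublinear Equations]{Unique Continuation for Sublinear Elliptic Equations: the Osgood Condition and the Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study elliptic equations whose nonlinearity $f$, with primitive $F$, satisfies $0<sf(x,s)\le qF(x,s)$, and whose coefficients have modulus of continuity $\omega$. We show that unique continuation holds for this class in all dimensions if and only if $q<2$ and $\int_0 dt/\omega(t)=\infty$. In that case it holds in the strong form, with the optimal vanishing order, and from sets of positive measure. At $q=2$ even weak unique continuation fails in high dimensions for Lipschitz coefficients. It is restored, in all three forms, if $F$ is comparable to a subquadratic power.
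\end{abstract}

\maketitle

\section{Introduction}

We consider real-valued weak solutions $u\in H^1_{loc}(\Omega)\cap L^\infty_{loc}(\Omega)$ of
\begin{align}\label{eq:main}
\di(A\nabla u)+f(x,u)=b\cdot\nabla u+Vu
\end{align}
in a connected open set $\Omega\subset\R^n$, $n\ge2$. The equation has the \emph{weak unique continuation property} (WUCP) if only the zero solution vanishes on an open set. It has the \emph{strong} property (SUCP) if only the zero solution vanishes of infinite order at a point $x_0$, that is, satisfies $\int_{B_r(x_0)}u^2=O(r^m)$ for all $m$. It has the property \emph{from measurable sets} (MUCP) if only the zero solution vanishes on a set of positive measure.

For linear equations with Lipschitz $A$ these properties are classical \cite{AKS62,GL86}. Below Lipschitz regularity the relevant condition on the modulus of continuity $\omega$ of $A$ is Osgood's,
\begin{align}\label{eq:Osgood}
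\int_0^1\frac{dt}{\omega(t)}=\infty .
\end{align}
Following Pli\'s \cite{P63}, Mandache \cite{M98} gave counterexamples for $n\geq 3$ whenever \eqref{eq:Osgood} fails. Tarama \cite{T97} proved uniqueness in the Cauchy problem under a condition of Osgood type. Jeznach \cite{J25} proved the SUCP for $\di(A\nabla u)=0$ under \eqref{eq:Osgood} and some further hypotheses on $\omega$.

A sublinear term such as $f=|u|^{q-2}u$, $1\le q<2$, cannot be treated as a potential, and its sign matters. Soave and Weth \cite{SW18} proved the WUCP for Lipschitz coefficients under the condition $0<sf\le qF$, $q<2$. R\"uland \cite{R18} placed the nonlinearity in the principal part of a Carleman estimate. Her main theorem gives the SUCP and the MUCP for Lipschitz coefficients and $1<q<2$, if in addition $f$ is $C^1$ in $s\neq0$, $s\p_sf$ is bounded, and $|f|\le C|s|^{p-1}$ for some $p>1$. For the Laplacian and $f=\lambda_+(u^+)^{q-1}-\lambda_-(u^-)^{q-1}$ with constants $\lambda_\pm>0$ and $1\le q<2$, Soave and Terracini \cite{ST18} showed that the largest vanishing order is $2/(2-q)$, and they described the nodal set. Non-homogeneous, degenerate and parabolic variants are studied in \cite{STo24,BGM19,BM18}. In all these works on sublinear equations the leading coefficients are at least Lipschitz and $q<2$.

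Here we determine for which pairs $(q,\omega)$ unique continuation holds.

\subsection{The results}
A \emph{modulus} is a continuous, concave, strictly increasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We always assume:
\begin{itemize}
\item[(A1)] $A$ is symmetric, bounded and uniformly elliptic, and $b,V\in L^\infty(\Omega)$.
\item[(A2)] $|A(x)-A(y)|\le C\omega(|x-y|)$.
\end{itemize}

\subsubsection{The model case}
For $q=1$ we read $|u|^{q-2}u$ as the sign of $u$.

\begin{thm}\label{thm:model}
Let $q\in[1,2)$ and let $\omega$ be a modulus. Consider
\[
\di(A\nabla u)+c(x)|u|^{q-2}u=Vu\quad\mbox{in }\Omega,
\]
where $C^{-1}\le c\le C$ and $|c(x)-c(y)|\le C\omega(|x-y|)$.
\begin{itemize}
\item[(a)] If \eqref{eq:Osgood} holds and $u\not\equiv0$, then $|\{u=0\}|=0$, and for every $x_0\in\Omega$ and $\gamma>\frac2{2-q}$,
\[
\limsup_{r\to0}r^{-2\gamma}\fint_{B_r(x_0)}u^2=\infty .
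\]
\item[(b)] If \eqref{eq:Osgood} fails, then in every dimension the WUCP fails for some such equation with $V=0$. One may require either $A=I$ or $c=1$.
\end{itemize}
\end{thm}

The exponent $2/(2-q)$ is attained by the homogeneous solutions of \cite{ST18}.

\subsubsection{General sublinear terms}
Let $f$ be a locally bounded Borel function with $f(x,0)=0$, and let $F(x,s)=\int_0^sf(x,t)\,dt$. For some $\eps_0>0$, all $x,y\in\Omega$ and all $0<|s|\le\eps_0$ we assume:
\begin{itemize}
\item[(F1)] $0<sf(x,s)\le qF(x,s)$.
\item[(F2)] $|f(x,s)-f(y,s)|\le C\omega(|x-y|)|f(y,s)|$.
\end{itemize}
No continuity in $s$ is required. Only for $q=2$ do we use the additional condition
\begin{itemize}
\item[(F3)] $C^{-1}|s|^p\le F(x,s)\le C|s|^p$ for some $p\in[1,2)$.
\end{itemize}

\begin{thm}\label{thm:main}
Assume (A1), (A2), (F1), (F2) and \eqref{eq:Osgood}. Suppose that $q\in[1,2)$, or that $q=2$ and (F3) holds. Let $u$ solve \eqref{eq:main} and satisfy one of the following conditions:
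\begin{itemize}
\item[(a)] $u$ vanishes of infinite order at a point.
\item[(b)] $q<2$, $u(x_0)=0$ and $\fint_{B_r(x_0)}F(x,u)=O(r^\sigma)$ for some $\sigma>\frac{2q}{2-q}$.
\item[(c)] $u$ vanishes on a set of positive measure.
\end{itemize}
Then $u\equiv0$ in $\Omega$.
\end{thm}

The hypotheses are only needed locally, so the case $\omega(t)=t$ contains \cite[Theorem 3]{R18}. As in \cite{SW18,R18}, the proof rests on the positivity of $2F-uf$. As in \cite{J25}, we compare $u$ with the solution of a mollified equation. The main new point is a doubling inequality with an additive error, whose constant does not deteriorate as $u$ becomes small. Condition \eqref{eq:Osgood} is exactly what allows us to iterate it across the domain.

\subsubsection{The critical exponent}
It is natural to ask whether (F3) can be dropped. In particular, one might expect it to suffice that $f(s)/s$ is non-increasing in $|s|$, which implies $sf\le2F$. This is false.

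\begin{thm}\label{thm:critical}
Let $n$ be sufficiently large and let $\Omega=\{x_1>0\}$. There are a Lipschitz, symmetric, uniformly elliptic $A$, a bounded $b$, and an odd increasing $f\in C(\R)\cap C^\infty(\R\setminus\{0\})$ with the following properties.
\begin{itemize}
\item[(a)] $f(s)/s$ is non-increasing on $(0,\infty)$, and it is $O(|\log s|^{16/5})$ as $s\downarrow0$.
\item[(b)] The equation $\di(A\nabla u)+f(u)=b\cdot\nabla u$ has a solution $u\in C^1(\Omega)$, $u\not\equiv0$, which vanishes for all large $x_1$.
\end{itemize}
\end{thm}

Thus, for $q\geq1$, each of the WUCP, SUCP and MUCP holds in all dimensions for the class (A1), (A2), (F1), (F2) \emph{if and only if $q<2$ and $\omega$ satisfies \eqref{eq:Osgood}}. Our proof of Theorem \ref{thm:critical} uses $n\ge21024$, a number we have not optimized. We do not know whether such examples exist in low dimensions, or with $b=0$.

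\subsection{Outline of the article}
Section \ref{sec:prelim} contains a Caccioppoli inequality and an approximate Rellich identity. The doubling inequality is derived in Section \ref{sec:Carl}, and Theorems \ref{thm:model} and \ref{thm:main} are proved in Section \ref{sec:proofs}. Section \ref{sec:critical} is independent of these and proves Theorem \ref{thm:critical}.

\section{Preliminaries}\label{sec:prelim}

We work under the hypotheses of Theorem \ref{thm:main}. By the De Giorgi--Nash theorem, $u$ is locally H\"older continuous. Fix a ball $B$ with $\overline{3B}\subset\{x\in\Omega:|u|<\eps_0\}$. The balls below have centres in $2B$ and small radii. Constants may depend on $u$, $B$ and the equation, but not on centres or radii. We abbreviate $f=f(x,u(x))$ and $F=F(x,u(x))$, and we put
\[
G=2F-uf,\qquad d\mu=(|\nabla u|^2+F)\,dx .
\]
By (F1), $F(x,s)/|s|^q$ is non-increasing in $|s|$. By (F2), $F(x,\pm\eps_0)\ge c$ on $3B$. Setting $p=q$ if $q<2$, we therefore have in all cases
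\begin{align}\label{eq:basic}
(2-q)F\le G\le2F,\qquad c|u|^p\le F\le C|u|,\qquad u^2\le CF .
\end{align}
Testing \eqref{eq:main} with $\zeta u$, where $\zeta$ is Lipschitz with compact support, gives
\begin{align}\label{eq:energy}
\int\zeta(2F-A\nabla u\cdot\nabla u)=\int\zeta G+uA\nabla u\cdot\nabla\zeta+\zeta u(b\cdot\nabla u+Vu).
\end{align}

\begin{lem}[Caccioppoli]\label{lem:Cacc}
We have $\mu(B_r)\le C\int_{B_{2r}}(G+r^{-2}u^2)$.
\end{lem}

\begin{proof}
By \eqref{eq:energy}, $\int_{B_r}|\nabla u|^2\le C\int_{B_{2r}}(F+r^{-2}u^2)$. After a covering argument, it remains to prove
\begin{align}\label{eq:FG}
\int_{B_r}F\le C\int_{B_{2r}}(G+r^{-2}u^2).
\end{align}
For $q<2$ this follows from \eqref{eq:basic}. Let $q=2$, $\gamma=2/(2-p)$ and $\ell=|u|^{1/\gamma}$. The rescaling $u\mapsto r^{-\gamma}u(y+r\,\cdot)$ preserves (F1) and (F3), and hence the bound $|f|\le C|u|^{p-1}$.

\emph{Step 1: A lower bound for $G$.} We claim that for some large $\Lambda$ the following holds. If $0<\ell(y)\le\Lambda^{-2}$ and $\ell(z)\le\ell(y)+|z-y|$ on $B_{\Lambda\ell(y)}(y)$, then
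\begin{align}\label{eq:lump}
\int_{B_{\Lambda\ell(y)}(y)}G\ge\Lambda^{-1}\ell(y)^{n+p\gamma}.
\end{align}
Otherwise take counterexamples $y_j$ with $\Lambda_j\to\infty$, rescale by $\ell(y_j)$, and adjust signs. This gives solutions $u_j$ with $u_j(0)=1$, $|u_j(z)|\le(1+|z|)^\gamma$, and $G_j\to0$ in $L^1_{loc}(\R^n)$. They are locally bounded in $H^1$ and in a H\"older space, so a subsequence converges locally uniformly to some $U$.

Let $O$ be the component of $\{U>0\}$ containing $0$. On compact subsets of $O$, (F2) gives
\[
\big|\nabla\big(F_j(0,u_j)/u_j^2\big)\big|\le C(G_j+o(1))|\nabla u_j| .
\]
The right side tends to zero in $L^1$, because $G_j$ is locally bounded. Hence, along a subsequence, $2F_j/u_j^2$ tends to a constant $m$ in $L^1_{loc}(O)$. By (F3), $m$ is comparable to $U^{p-2}$ throughout $O$. So $m>0$, $\inf_OU>0$, and $O=\R^n$. Since $f_j=(2F_j-G_j)/u_j\to mU$, we obtain a positive entire solution of $\di(A_\infty\nabla U)+mU=0$ with $A_\infty$ constant. This is impossible, as the first Dirichlet eigenvalue of a large ball is less than $m$.

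\emph{Step 2: Covering.} Let $c_0=(20\Lambda^2)^{-1}$. Suppose first that $\ell\geq c_0r$ somewhere in $\overline{B_{3r/2}}$, and rescale to $r=1$. If $\int_{B_2}u^2\le1$, then $u$ has bounded H\"older norm on $B_{7/4}$. Thus $\int_{B_2}u^2\ge c$ in any case, and $\int_{B_1}F\le C(\int_{B_2}u^2)^{p/2}\le C\int_{B_2}u^2$.

Otherwise, for each $x\in B_r$ with $u(x)\ne0$, let $y$ maximize $\ell(y)-|y-x|$ over $\overline{B_{3r/2}}$. Then $|y-x|<\ell(y)\le c_0r$, and $\ell(z)\le\ell(y)+|z-y|$ on $B_{5\Lambda\ell(y)}(y)\subset B_{3r/2}$. In particular $F\le C\ell(y)^{p\gamma}$ on this ball. Vitali's lemma for the balls $B_{\Lambda\ell(y)}(y)$, together with \eqref{eq:lump}, gives \eqref{eq:FG}.
\end{proof}

For $0<\delta<\delta_0$, with $\delta_0$ small, put
\[
h=\omega^{-1}(\delta),\qquad L=L(\delta)=\delta/h .
\]
By concavity, $L$ is non-increasing in $\delta$, and $L\ge c$. Let $A_h,f_h,F_h$ be the mollifications in $x$ at scale $h$. Then
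\[
|A_h-A|+|f_h-f|+|F_h-F|\le C\delta,\qquad|\nabla A_h|\le CL,\qquad|\nabla_xF_h|\le CLF .
\]

\begin{lem}[Rellich identity]\label{lem:Rellich}
Let $X$ be a Lipschitz vector field supported in a small ball of radius at most $10/L$. Then
\[
\Big|\int2(A\nabla u)_j\,\p_jX^k\,\p_ku+(2F-A\nabla u\cdot\nabla u)\di X\Big|\le CL\int|X|\,d\mu+C\delta\|DX\|_\infty .
\]
The same holds with $A_h$ in place of $A$.
\end{lem}

\begin{proof}
Put $g=-f+b\cdot\nabla u+Vu$, and let $v\in u+H^1_0(3B)$ solve $\di(A_h\nabla v)=g$. Then $\|\nabla(v-u)\|_{L^2}\le C\delta$ and $v\in H^2_{loc}$. Testing with $2X\cdot\nabla v$ gives
\[
\int2(A_h\nabla v)_j\p_jX^k\p_kv-(A_h\nabla v\cdot\nabla v)\di X=\int(X^k\p_kA_h)\nabla v\cdot\nabla v-2gX\cdot\nabla v .
\]
Since $L\|X\|_\infty\le10\|DX\|_\infty$, replacing $v$ by $u$ and $f$ by $f_h(x,u)$ costs $O(\delta\|DX\|_\infty)$. For each fixed $y$ we have $\nabla F(y,u)=f(y,u)\nabla u$ almost everywhere. Integrating against the mollifier, we obtain
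\[
\int f_h(x,u)X\cdot\nabla u=-\int F_h(x,u)\di X-\int X\cdot(\nabla_xF_h)(x,u).
\]
The terms containing $\nabla A_h$, $\nabla_xF_h$, $b$ and $V$ are bounded by $CL\int|X|\,d\mu$. Removing the remaining mollifications costs $O(\delta\|DX\|_\infty)$.
\end{proof}

\section{The Carleman Estimate and a Doubling Inequality}\label{sec:Carl}

\begin{prop}\label{prop:doubling}
There are $r_0>0$ and $N,C_0\ge1$ with the following property. Let $r\le r_0$ and $rL(\delta)\le1$. Then for $2\le\alpha<\beta\le4$,
\begin{align}\label{eq:spread}
\mu(B_{\alpha r})\le C_{\alpha,\beta}\Big(\mu(B_r)+\delta+r^{-2}\int_{B_{\beta r}}u^2\Big).
\end{align}
Moreover, $\nu(x,r):=\min\{\mu(B_r(x)),r^N\}$ satisfies
\begin{align}\label{eq:doubling}
\nu(x,2r)\le C_0(\nu(x,r)+\delta).
\end{align}
\end{prop}

\begin{proof}
Take the centre to be $0$, and put $\mm=\mu(B_r)+\delta$.

\emph{Step 1: A weighted inequality.} Set
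\[
t=|x|/r,\quad e=x/|x|,\quad a=A_he\cdot e,\quad Y=A_he/a,\quad P=Y\cdot\nabla u,\quad w=u/r .
\]
On $\{\frac12\le t\le6\}$ we have $Y\cdot e=1$ and $|DY|+|\di(A_he)|\le C/r$. Let $\psi=\psi(t)$ be $C^2$ and supported in $[\frac12,6]$, and let $\zeta=-\psi'$. The field $X=-r\psi Y$ satisfies $\p_jX^k=\zeta e_jY^k+O(|\psi|)$. Lemma \ref{lem:Rellich} and \eqref{eq:energy} therefore yield
\begin{align}\label{eq:weighted}
\int\zeta(2aP^2+G)+\zeta'awP\le C\int|\psi|\,d\mu+C\int|\zeta|(|w||\nabla u|+w^2)+C\delta\|\psi\|_{C^2}.
\end{align}
To replace $A$ by $A_h$ in \eqref{eq:energy} we used $\int_{B_{6r}}w^2\le C$, which holds since $n\ge2$.

\emph{Step 2: The Carleman estimate.} Take $\psi=\chi e^{\tau\phi}$, where $\phi=e^{-\Lambda t}$ and $\chi$ is a cut-off equal to one on $[1,5]$. Let $D=\{1\le t\le5\}$ and $m=\tau\Lambda\phi$. We take $\tau$ so large that $m\ge\Lambda\geq 1$ for $t\le6$. On $D$,
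\[
\zeta=m\psi,\qquad|\zeta'|\le2m^2\psi,\qquad\zeta''-\zeta'^2/\zeta=\Lambda m^2\psi .
\]
The $\delta$-term, and all integrals below over the complement of $D$, are bounded by
\[
\mathcal E=C_\Lambda\tau^3\big(e^{\tau\phi(1/2)}r^{-2}\mm+e^{\tau\phi(5)}\big).
\]
Completing the square on $D$, and integrating by parts on the whole support, we get
\[
2\zeta aP^2+\zeta'awP\ge-\zeta'awP-\frac{\zeta'^2}{2\zeta}aw^2,\qquad
-\int\zeta'awP\ge\frac12\int\zeta''aw^2-C\int|\zeta'|w^2 .
\]
Inserting this in \eqref{eq:weighted} gives
\[
\int_D\psi\,(mG+c\Lambda m^2w^2)\le C\int_D\psi\,d\mu+C\int_D\psi m^2w^2+\mathcal E .
\]
Next, sum Lemma \ref{lem:Cacc} over a cover of $D$ by balls of radius about $r/(10m)$ whose doubles have bounded overlap. On these balls $\psi$ and $m$ vary by bounded factors, so
\[
\int_D\psi\,d\mu\le C\int_D\psi\,(G+m^2w^2)+\mathcal E .
\]
In the last two displays $c$ and $C$ do not depend on $\Lambda$ or $\tau$. Fixing $\Lambda$ large, we obtain $\int_D\psi\,d\mu\le C\mathcal E$. Hence $\mu(B_{4r})\le C(e^{C\tau}r^{-2}\mm+e^{-c\tau})$ for all large $\tau$. Optimizing in $\tau$, we find $\theta_0\in(0,1)$ with
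\begin{align}\label{eq:three}
\mu(B_{4r})\le C(r^{-2}\mm)^{\theta_0}.
\end{align}

\emph{Step 3: Proof of \eqref{eq:spread}.} Let $d=(\beta-t)_+$ and $k\ge4$. Take $\psi=d^k$ for $t\ge1$, cut off in $[\frac12,1]$. For $1\le t<\beta$ we have $\zeta\ge kd^k/3$ and
\[
|\zeta'awP|\le\zeta aP^2+C_kw^2,\qquad\zeta|w||\nabla u|\le d^k|\nabla u|^2+C_kw^2 .
\]
Write $Q=\mm+\int_{B_{\beta r}}w^2$. From \eqref{eq:weighted}, and from Lemma \ref{lem:Cacc} on Whitney balls of radius about $rd/(10k)$, we get
\[
k\int d^kG\le C\int d^k\,d\mu+C_kQ,\qquad\int d^k\,d\mu\le C\int d^kG+C_kQ .
\]
Here $C$ is independent of $k$. Fixing $k$ large proves \eqref{eq:spread}.

\emph{Step 4: Improving the exponent.} Since $p<2$, the Gagliardo--Nirenberg inequality between $H^1$ and $L^p$, together with \eqref{eq:basic}, gives $\theta>0$ with $\int_{B_{\beta r}}u^2\le Cr^{-C}\mu(B_{\beta r})^{1+\theta}$. Thus
\[
\mu(B_{\alpha r})\le C_{\alpha,\beta}\big(\mm+r^{-C}\mu(B_{\beta r})^{1+\theta}\big).
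\]
Let $\mm\le1$. Starting from \eqref{eq:three}, apply this along a fixed finite sequence of radii decreasing from $4r$ to $3r$. Each application multiplies the exponent of $\mm$ by $1+\theta$, until it reaches $1$. So $\mu(B_{3r})\le Cr^{-C}\mm$, and one more application gives $\mu(B_{2r})\le C\mm+Cr^{-C}\mm^{1+\theta}$.

If $N$ is large and $\mu(B_r),\delta\le r^N$, this implies \eqref{eq:doubling}. In the remaining cases \eqref{eq:doubling} holds with $C_0=2^N$.
\end{proof}

\section{Proof of Theorems \ref{thm:model} and \ref{thm:main}}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}(a)}
An Osgood modulus can be far from linear on long ranges of scales. We therefore prove lower bounds only on suitable ranges, which can be taken arbitrarily long.

\begin{prop}\label{prop:window}
There is $N_1\ge1$ with the following property. If $u\not\equiv0$ in $B$ and $M\ge1$, then there are arbitrarily small $r$ such that $rL(r^M)\le1$ and
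\begin{align}\label{eq:window}
\mu(B_s(x))\ge s^{N_1}\quad\mbox{for all }x\in B\mbox{ and }r^{M/N_1}\le s\le r .
\end{align}
\end{prop}

\begin{proof}
For a large constant $\Gamma\geq 2C_0$ we have two facts. The first follows from \eqref{eq:doubling}, and the second from a covering.
\begin{itemize}
\item[(i)] If $sL(\delta)\le1$ and $\nu(x,2s)\ge t\ge\Gamma\delta$, then $\nu(x,s)\ge t/\Gamma$. Note that $\nu(x,2s)\geq\nu(x',s)$ whenever $|x-x'|\le s$.
\item[(ii)] If $\nu(x',s)\ge t$, then $\nu(x,s/2)\ge t/\Gamma$ for some $x\in B_s(x')$.
\end{itemize}
Choose $x_0\in B$ and a small $t_0>0$ with $\nu(x_0,r_0)\ge t_0$. Put $t_k=\Gamma^{-k}t_0$ and $\delta_k=t_{k+1}^M$. If $r_kL(\delta_k)\le1$, call $k$ \emph{good} and set $r_{k+1}=r_k$. Otherwise set $r_{k+1}=r_k/2$. By induction, $r_k\ge\min\{r_0,1/(2L(\delta_k))\}$. With $h_k=\omega^{-1}(\delta_k)$ we have
\[
\int_{h_{k+1}}^{h_k}\frac{dt}{\omega(t)}\le\frac{h_k}{\delta_{k+1}}=\frac{\Gamma^M}{L(\delta_k)} .
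\]
So \eqref{eq:Osgood} gives $\sum r_k=\infty$. The indices which are not good contribute at most $2r_0$ to this sum.

Given $x\in B$, we construct points $x_k$ with $\nu(x_k,r_k)\ge t_k$. For good $k$ we use (i) to move towards $x$ by $\min\{r_k,|x_k-x|\}$. For the other $k$ we use (ii). The points stay within $2r_0$ of $B$. Moreover $|x_k-x|\le d_k$, where $d_0=\operatorname{diam}B$, $d_{k+1}=(d_k-r_k)_+$ for good $k$, and $d_{k+1}=d_k+r_k$ otherwise. The sequence $d_k$ does not depend on $x$, and $d_{k+1}=0$ for infinitely many good $k$.

For such $k$ put $r=t_{k+1}$. Then $\nu(x,r_k)\ge r$ for all $x\in B$. In particular $r\le r_k$, so $rL(r^M)\le1$. Let $N_1=1+\log_2\Gamma$, let $s$ be as in \eqref{eq:window}, and let $j$ be minimal with $2^{-j}r_k\le s$. Then $2^{-j}\ge s$, so $r\Gamma^{-j}\ge s^{N_1}\ge r^M$. We may thus apply (i) $j$ times at $x$ with $\delta=r^M$, which gives \eqref{eq:window}.
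\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Suppose that $u$ vanishes of infinite order at $x\in B$. By Lemma \ref{lem:Cacc} and $G\le C|u|$, we have $\mu(B_s(x))=O(s^m)$ for all $m$. Proposition \ref{prop:window} with $M=N_1$ then forces $u\equiv0$ in $B$. Every zero of $u$ is the centre of an admissible ball $B$. Hence the interior of $\{u=0\}$ is non-empty and closed in $\Omega$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(b)}
In this subsection and the next, we assume $u\not\equiv0$ and seek a contradiction. By part (a), $u\not\equiv0$ in every ball. We fix a large $M$ and let $r\to0$ along the radii of Proposition \ref{prop:window}. The symbol $o(1)$ refers to this limit. We put
\[
\delta=r^M,\qquad\rho=r^{M/(2N_1)} .
\]

\begin{lem}\label{lem:osc}
There are $\eta_0,D>0$ such that the following holds for small $r$. Let $y\in B$ and $\rho^2\le s\le r^3$. Suppose that
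\begin{align}\label{eq:osc}
\int_{B_{s'}(y)}u^2\le\eta_0s'^2\mu(B_{s'}(y))\quad\mbox{for all }s'\in[s,r].
\end{align}
Then $\mu(B_{16s}(y))\le D\int_{B_{2s}(y)}G$.
\end{lem}

\begin{proof}
Let $m_j=\mu(B_{2^js}(y))$ for $0\le j\le J$, where $r/2<2^Js\le r$. Since $\delta\le s^{N_1}\le m_0$, \eqref{eq:spread} gives $m_{j+1}\le C_1(m_j+\eta_0m_{j+2})$ for $j\le J-2$. Let $D_0=\max\{2C_1,4^{N_1}\}$ and $\eta_0\le(2C_1D_0)^{-1}$. Then $m_{j+2}\le D_0m_{j+1}$ implies $m_{j+1}\le D_0m_j$.

If $m_4>D_0m_3$, it follows that $m_J\ge D_0^{J-3}s^{N_1}\ge c(r^2/s)^{N_1}\ge c/r$. This is false for small $r$. Hence $m_4\le D_0^4m_0$. Lemma \ref{lem:Cacc} gives $m_0\le C\int_{B_{2s}(y)}G+C\eta_0m_1$, and the last term can be absorbed if $\eta_0$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
After an affine change of variables, $x_0=0\in B$ and $A(0)=I$. For every $\eta>0$,
\[
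\fint_{B_s}u^2\le\eta s^2\fint_{B_s}|\nabla u|^2+C_\eta\Big(\fint_{B_s}|u|^q\Big)^{2/q}.
\]
By \eqref{eq:basic} and $\sigma(2-q)/q>2$, the last term is $o(s^2)\fint_{B_s}F$. So \eqref{eq:osc} holds at $y=0$ with $o(1)$ in place of $\eta_0$.

Let $\psi$ be smooth and non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $\psi_s=\psi(|x|/s)$ and $g(s)=\int\psi_sG$. For $\rho\le s\le r^3$, \eqref{eq:window} and Lemma \ref{lem:osc} give $s^{N_1}\le\mu(B_{2s})\le Dg(s)$. Also $\delta=o(g(s))$ and $sL(\delta)=o(1)$.

The field $X=-\psi_sx$ satisfies $DX\ge-\psi_sI$ and $\int G\di X=sg'-ng$. Hence Lemma \ref{lem:Rellich}, and \eqref{eq:energy} with $\zeta=\di X$ and with $\zeta=\psi_s$, yield
\[
sg'-ng\le2\int\psi_s|\nabla u|^2+o(g)\le2\int\psi_suf+o(g)\le\Big(\frac{2q}{2-q}+o(1)\Big)g .
\]
Fix $\sigma'$ strictly between $\frac{2q}{2-q}$ and $\sigma$. Integrating over $[\rho,r^3]$, we obtain
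\[
C\rho^{n+\sigma}\ge g(\rho)\ge\rho^{n+\sigma'}g(r^3)\ge c\rho^{n+\sigma'}r^{3N_1}.
\]
If $M$ is large enough, this fails as $r\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(c)}
We test the Rellich identity with an optimal transport map. This idea comes from Serre's work on positive divergence-free tensors \cite{S18}. Here the map has to be regularized at a variable scale.

\begin{proof}[Proof of Theorem \ref{thm:main}(c)]
\emph{Step 1: The scales.} By Egorov's theorem there is a compact set $Z\subset\{u=0\}$ with $|Z|>0$ such that the density of $\{u\ne0\}$ in $B_s(x)$ tends to zero uniformly for $x\in Z$. We may assume that $0\in Z\cap B$ is a density point of $Z$ and that $A(0)=I$. For a small constant $\vartheta>0$ put
\[
R=r^4,\qquad\ell(x)=\vartheta\max\{\dist(x,Z),\rho\}.
\]
The constants $c,C$ below do not depend on $\vartheta$, while the $o(1)$ terms may.

Let $y\in B_{3R}$ and $\ell(y)/8\le s\le r$. Then $B_s(y)$ lies in a ball of radius $(1+8/\vartheta)s$ centred in $Z$, so $\{u\neq0\}$ has density $o(1)$ in $B_s(y)$. The H\"older and Sobolev--Poincar\'e inequalities give
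\begin{align}\label{eq:Poinc}
\int_{B_s(y)}u^2\le o(1)s^2\mu(B_s(y)).
\end{align}
By Lemma \ref{lem:osc},
\begin{align}\label{eq:dbl}
\mu(B_{2\ell(y)}(y))\le D\int_{B_{\ell(y)/4}(y)}G,\qquad\mu(B_{4R})\le D\int_{B_R}G .
\end{align}

\emph{Step 2: The vector field.} Let $E=B_{2R}\setminus Z$, so that $|E|=o(R^n)$. By \cite{B91} and \cite[Theorem 4.4]{Mc97}, there is a convex function $\varphi$ on $\R^n$ whose gradient takes values in the centred closed ball of volume $|E|$, and whose Alexandrov Hessian has determinant one almost everywhere in $E$. Thus $\|\nabla\varphi\|_\infty=o(R)$, and the measure $\pi=\D\varphi$ satisfies
\[
\pi\ge1_E\,dx,\qquad\pi(B_s(x))\le o(R)s^{n-1}\quad\mbox{for all }x,s.
\]
Let $\eta$ be a standard mollifier, and put
\[
X_0(x)=\int\nabla\varphi(x+\ell(x)z)\eta(z)\,dz,\qquad\zeta(x)=\int\ell(x)^{-n}\eta\Big(\frac{y-x}{\ell(x)}\Big)d\pi(y).
\]
Since $|\nabla\ell|\le\vartheta$, we have $DX_0=H+O(\vartheta\zeta)$, where $H$ is symmetric and non-negative with trace $\zeta\le o(R)/\ell$.

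Let $\chi$ be a cut-off between $B_R$ and $B_{2R}$. We apply Lemma \ref{lem:Rellich} to $\chi X_0$, and \eqref{eq:energy} to $\chi\zeta$. Using $A=I+o(1)$ and $\delta/\rho=o(R^{N_1})=o(\mu(B_{4R}))$, we get
\begin{align}\label{eq:transport}
\int\chi\zeta G\le C\vartheta\int\chi\zeta\,d\mu+C\int(|\nabla(\chi\zeta)|+\chi\zeta)(|u||\nabla u|+u^2)+o(\mu(B_{4R})).
\end{align}

\emph{Step 3: Absorption.} For fixed $y$, the kernel defining $\zeta$ is supported in $B_{2\ell(y)}(y)$. It is at most $C\ell(y)^{-n}$, its gradient is at most $C\ell(y)^{-n-1}$, and it is at least $c\ell(y)^{-n}$ on $B_{\ell(y)/4}(y)$. On its support, $|\chi-\chi(y)|\le C\ell(y)/R$. Put
\[
\Theta(y)=\ell(y)^{-n}\mu(B_{2\ell(y)}(y)),\qquad I_1=\int\chi\Theta\,d\pi,\qquad I_2=\int_{B_{3R}}\frac\ell R\,\Theta\,d\pi .
\]
By Fubini's theorem and \eqref{eq:dbl},
\[
cI_1-CI_2\le\int\chi\zeta G\le 2\int\chi\zeta\,d\mu\le C(I_1+I_2).
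\]
By \eqref{eq:Poinc}, the middle term on the right of \eqref{eq:transport} is $o(I_1+I_2)$. Finally,
\[
I_2\le\frac CR\int_{B_{4R}}\ell(x)^{1-n}\pi(B_{4\ell(x)}(x))\,d\mu(x)=o(\mu(B_{4R})).
\]
Fixing $\vartheta$ small, we conclude that $I_1$, and hence $\int\chi\zeta G$, is $o(\mu(B_{4R}))$.

Let $x\in B_R$. If $\dist(x,Z)\ge\rho$, then $B_{\ell(x)}(x)\subset E$, so $\zeta(x)\ge1$. Otherwise $G(x)\le C|u(x)|\le C\rho^\alpha$, where $\alpha$ is the H\"older exponent of $u$. Now \eqref{eq:window} and \eqref{eq:dbl} give $r^{4N_1}\le\mu(B_{4R})\le C\rho^\alpha$. If $M$ is large enough, this fails as $r\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:model}}
Part (a) follows from Theorem \ref{thm:main}(b),(c) and H\"older's inequality. For part (b) it suffices to work in one variable. Emden--Fowler equations with merely continuous coefficients are known to lose continuability and uniqueness \cite{CU67,H70}. We need a version with a prescribed modulus.

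Let $\gamma=2/(2-q)$. Let $S$ be a periodic solution of $S''+|S|^{q-2}S=0$ which is positive on $(0,1)$ and vanishes at $0$ and $1$. Fix a smooth $\chi$ which increases from $0$ to $1$ on $[\frac13,\frac23]$. For small $\eps>0$ define on $(0,1)$
\[
U_\eps(t)=(1-\chi(t))S(t)+\chi(t)(1-\eps)^\gamma S\Big(1-\frac{1-t}{1-\eps}\Big),\qquad c_\eps=-U_\eps''/U_\eps^{q-1}.
\]
Then $c_\eps=1$ outside $[\frac13,\frac23]$ and $\|c_\eps-1\|_{C^1}\le C\eps$. Moreover $U_\eps'(1)=-(1-\eps)^{\gamma-1}S'(0)$.

Starting from a small $\ell_0>0$ and $t_0=0$, let $\eps_j=\omega(\ell_j)$, $\ell_{j+1}=(1-\eps_j)\ell_j$ and $t_{j+1}=t_j+\ell_j$. Then
\[
t_\infty=\sum_j\frac{\ell_j-\ell_{j+1}}{\omega(\ell_j)}\le\int_0^{\ell_0}\frac{dt}{\omega(t)}<\infty .
\]
On $[t_j,t_{j+1}]$ set $u=(-1)^j\ell_j^\gamma U_{\eps_j}((t-t_j)/\ell_j)$ and $c=c_{\eps_j}((t-t_j)/\ell_j)$. Put $u=\ell_0^\gamma S(t/\ell_0)$ for $t\le0$ and $u=0$ for $t\ge t_\infty$, with $c=1$ in both regions. Then $u\in C^{1,1}(\R)$ solves $u''+c|u|^{q-2}u=0$.

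On $[t_j,t_{j+1}]$, concavity gives
\[
|c(t)-c(t')|\le C\omega(\ell_j)|t-t'|/\ell_j\le C\omega(|t-t'|).
\]
Since $c(t_j)=1$, such a bound holds on all of $\R$. Finally, in the variable $x=\int_0^tc$ the equation reads $(cu_x)_x+|u|^{q-2}u=0$, which moves the irregularity into $A$. \qed

\section{The Critical Exponent: Proof of Theorem \ref{thm:critical}}\label{sec:critical}

The quotient $f(s)/s$ will be a staircase, so the equation is essentially linear unless the amplitude of $u$ is close to a step. As in the linear counterexamples of \cite{P63,M98,KLP25}, we pass through infinitely many waves of increasing frequency.

The difficulty is to take the amplitude through a step within a very thin slab. Doing so creates an error, which we transport along rays to a place where a much larger wave dominates it. In this way the region of large amplitude is first shrunk to a network of thin tubes. The tubes are then removed with the help of spherical waves focused at their junctions. The spherical waves are removed last. In high dimension they decay so fast that a background wave lying below the step dominates them away from their foci.

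The notation of this section is independent of the earlier ones.

\subsection{Passing one step}
Let $d=1001$ and $n=21d+3$. Larger $n$ are handled by adding dummy variables. We use coordinates $X=(t,y,x,x_-,x_+)$, where $y\in\R^d$ and $x=(x_{jl})$ with $1\le j\le d$, $1\le l\le20$. We write $\langle Y\rangle=1+|Y|$.

Fix an even smooth function $\theta$, non-increasing on $[0,\infty)$, equal to one on $[-1,1]$ and supported in $[-2,2]$. Put $g(s)=s\theta(s)$. For a large parameter $K$ let
\[
\ell=K^{41/40},\quad R=K^{42/40},\quad T=K^{44/40},\quad\eps=K^{-75/40},\quad M=K^7 .
\]
All constants are independent of $K$. These choices ensure that
\begin{align}\label{eq:param}
\eps^2+\eps K^{-3/2}+\eps(\eps R)^{3/2}+\eps RT^{-2}\log^2K=o(K^{-3}),\qquad M(\ell/R)^{(d-1)/2}\le K^{-5}.
\end{align}
Let $\Pi$ be convolution with a radial Schwartz function $\kappa$ such that $\hat\kappa=1$ for $|\xi|\le1.1$ and $\hat\kappa=0$ for $|\xi|\ge1.5$.

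\begin{prop}\label{prop:step}
Let $M\le\alpha\le K^d$. There are $\bar u\in C^\infty(\R^n)$, $u_0\in C^2(\R^n)$, a symmetric matrix field $\gamma$ and a weight $\am$ with the following properties, where $C_*$ is a fixed constant.
\begin{itemize}
\item[(i)] For $t\le0$ we have $\am=\alpha$ and $u_0=\bar u=\am\cos x_-$. For $t\ge C_*T$ we have $\am=K^{-d}$ and $u_0=\bar u=\am\cos(\sqrt{1+\eps}\,x_+)$. In both regions $\gamma=0$.
\item[(ii)] $K^{-d}\le\am\le CK^d$, $\am(X+Y)\le C\langle Y\rangle^C\am(X)$, and $|\gamma|+K|\nabla\gamma|\le CK^{-2}$.
\item[(iii)] $|D^k\bar u|\le C\am$ for $k\le3$, $|\nabla\bar u|+|D^2\bar u|\ge c\am$, and $|D^k(u_0-\bar u)|\le C\eps R\am$ for $k\le2$.
\item[(iv)] The error $E_0=(\D+1+\gamma:D^2)u_0+\eps g(u_0)$ satisfies $|E_0|\le C\eps\am$ and $|\Pi E_0|\le CK^{-3}\am$.
\end{itemize}
\end{prop}

We need two elementary facts about $g$. In the second, $\nu$ runs through the index $0$ and the pairs $(j,l)$.

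\begin{lem}\label{lem:g}
\begin{itemize}
\item[(a)] Let $a,\delta>0$. On a unit ball, suppose that $|\{|P|\le\sigma\}|\le C(\sigma/a)^{1/2}$ for all $\sigma\ge1$, and that $|P_1|\le\delta a$. Then
\[
\int|g(P+P_1)-g(P)-g'(P)P_1|\le C\delta^{3/2}a .
\]
\item[(b)] Let $h_\nu(r)=2\fint g'(\sum_{\nu'}r_{\nu'}\cos\vartheta_{\nu'})\sin^2\vartheta_\nu\,d\vartheta$, the mean being taken over the torus. At points where $r_{jl}$ does not depend on $l$, we have $|D^kh_\nu(r)|\le C\langle r\rangle^{-1-k}$ for $k\le8$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The integrand is at most $C\min\{\delta a,\delta^2a^2\}$. It vanishes outside $\{|P|\le2+\delta a\}$, which has measure at most $C(\delta+1/a)^{1/2}$.

(b) Only large $|r|$ need attention. Let $p(s,r)$ be the density of the push-forward of the normalized measure $2\sin^2\vartheta_\nu\,d\vartheta$ under $\sum r_{\nu'}\cos\vartheta_{\nu'}$. Then $h_\nu(r)=|r|^{-1}\int g'(s)p(s/|r|,r/|r|)\,ds$. By compactness it suffices to show that $p$ is $C^8$ near $(0,r)$ for each unit vector $r$ of the stated form. If some $r_{jl}\neq0$, then twenty of the Bessel factors in the Fourier transform of $p(\cdot,r)$ decay like $|\xi|^{-1/2}$. So $k$ derivatives in $(s,r)$ give an integrand $O(\langle\xi\rangle^{k-10})$. Otherwise $0$ is a regular value of $r_0\cos\vartheta_0$, and $p$ is smooth nearby.
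\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:step}]
\emph{Step 1: The waves.} Let $\rho=\dist(y,\pi R\mathbb Z^d)$. Let $H(\rho)$ be the outgoing radial solution of $\D_yH+H=0$, normalized so that $J=\Rea H$ is the regular solution with $J(0)=1$. Since $d$ is odd, $H$ equals $e^{i\rho}\rho^{-(d-1)/2}$ times a polynomial in $1/\rho$ with non-zero constant term. With $\beta=1/100$ and $\beta'=\sqrt{1-\beta^2}$, put $\phi_{jl}=\beta y_j+\beta'x_{jl}$. We take
\begin{align*}
\bar u&=\alpha_-\cos x_-+\alpha_+\cos(\sqrt{1+\eps}\,x_+)+\alpha_0\theta(2\rho/R)J(\rho)+\sum_{j,l}a_j\cos\phi_{jl},\\
\am&=\alpha_-+\alpha_++\alpha_0\langle\rho\rangle^{-(d-1)/2}+\sum_ja_j .
\end{align*}
The non-negative amplitudes $\alpha_\pm(t)$, $\alpha_0(t)$, $a_j(t,y)$ are changed in a bounded number of successive moves. Each move lasts a time $T$ and is followed by a pause of length $T$.

Call a quantity \emph{negligible} if it is $O(K^{-3}\am)$. A wave whose amplitude is negligible everywhere may be switched on or off by a cut-off in $t$. In all other moves, the logarithms of the amplitudes have $k$th derivatives $O(K^{-k})$ for $k\geq1$. The bounds on $\am$ in (ii) follow. They show that $\Pi$ preserves negligibility. They also show that points at distance more than $K^{1/4}$ contribute negligibly to $\Pi E_0$, so (iv) can be checked locally.

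We will have $\alpha_0\le\alpha_*:=M\ell^{(d-1)/2}$, and $\alpha_+=K^{-2}$ as long as $\alpha_0$ or any $a_j$ is non-zero. By \eqref{eq:param}, the spherical wave, including any error from its cut-off, is then negligible for $\rho\ge R/2$. The lower bound in (iii) follows by differentiating in $x$ and $x_\pm$, unless the spherical wave dominates. In that case it follows from $|J|+|J'|\ge c\langle\rho\rangle^{-(d-1)/2}$.

The wave $u_+=K^{-2}\cos(\sqrt{1+\eps}\,x_+)$ can be ignored when computing $E_0$. Indeed, adding it to a function $w=O(\am)$ changes the error by $\eps(g(w+u_+)-g(w)-u_+)$. This vanishes if $|w|\le\frac12$, and otherwise it is $O(\eps K^{-2})$, which is then negligible.

\emph{Step 2: The linear moves.} Suppose that an amplitude $a(t)$ varies between two bounded powers of $K$, with $\log a$ smooth on the scale $T$. We cancel $a''$ by a term in $\gamma:D^2$. For $\alpha_-$ this term is $(a''/a)\p_{x_-}^2$. For $\alpha_0$, as long as all $a_j$ vanish, it is $(a''/a)\D_y$. For $a_j$, here and below, it is
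\begin{align}\label{eq:gravity}
\frac{\D a_j}{\beta'^2a_j}\sum_l\p_{x_{jl}}^2 .
\end{align}
These coefficients satisfy (ii).

First switch on $u_+$, and lower $\alpha_-$ to $M$. Then switch on $\alpha_0$ at size $1$, and raise it to $\alpha_*$. Then switch on the $a_j$ at size $1$, and raise them to $M$. Finally lower $\alpha_-$ to $1$, and switch it off. Throughout these moves $\am\ge M$, so $\eps g$ is negligible, and we take $u_0=\bar u$.

\emph{Step 3: Shrinking and removing the tubes.} Let $\Psi$ be smooth and non-increasing, equal to $2$ on $[0,1]$ and to $0$ on $[1+\frac1{2d},\infty)$. Put
\[
Q_j=R^2\sum_{i\ne j}\sin^2(y_i/R),\qquad a_j=M^{-1+m(t)\Psi(Q_j/\varrho(t)^2)} .
\]
In a first move, $m=1$ and $\varrho$ decreases from $\sqrt d\,R$ to $\ell$, with $\log\varrho$ smooth on the scale $T$. In a second move, $\varrho=\ell$ and $m$ decreases from $1$ to $0$. Thus $a_j$ passes from $M$ to $M^{-1}$. It does not depend on $y_j$, and $D^k\log a_j=O(K^{-k})$ for $k\ge1$. We use the coefficients \eqref{eq:gravity}. The key property is
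\begin{align}\label{eq:dominate}
a_j>M^{-1}\ \mbox{ and }\ \dist(y_j,\pi R\mathbb Z)\le\ell/\sqrt{2d}\quad\Longrightarrow\quad\am\ge cM .
\end{align}
Indeed, here $Q_j\le(1+\frac1{2d})\varrho^2$. During the first move, let $i$ be the index of the largest term of $Q_j$. Then $Q_i\le(1-\frac1d)Q_j+\frac{\varrho^2}{2d}\le\varrho^2$, so $a_i=M$. During the second move we have $\rho\le3\ell$, so the spherical wave has amplitude at least $cM$.

We now correct the phases. Apart from $u_+$, we take $u_0=\sum_\nu\Rea Z_\nu$ with
\[
Z_0=\alpha_*\theta(2\rho/R)H(\rho)e^{\varphi_0},\qquad Z_{jl}=a_je^{\varphi_j+i\phi_{jl}} .
\]
The complex functions $\varphi_0,\dots,\varphi_d$ depend on $(t,y)$. The function $\varphi_0$ is needed only for $\rho\le R$, and it will vanish for $\rho\le\ell$. Write $h_\nu$ for the value of $h_\nu$ at $r=(|Z_{\nu'}|)_{\nu'}$, and put $h_j=h_{jl}$. By Lemma \ref{lem:g}(b), $|h_\nu Z_\nu|\le C\min\{1,|Z_\nu|\}$.

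Let $\chi_0$ be a cut-off equal to $0$ for $\rho\le\ell$ and to $1$ for $\rho\ge2\ell$. It is switched on in a preliminary move, while $a_j\equiv M$. For $j\ge1$, let $\chi_j$ be $\chi_0$ times a cut-off in $\log a_j$, which equals one for $K^{-5}\le a_j\le K^2$ and is supported in $K^{-6}\le a_j\le K^3$. Then the terms $\eps(1-\chi_0)h_0Z_0$ and $\eps(1-\chi_j)h_jZ_{jl}$ are negligible. With the convention $a_0=\alpha_*$, we solve approximately
\[
\mathcal T_j\varphi_j+\mathcal N_j(\varphi)=0,\qquad\mathcal N_j(\varphi)=\D\varphi_j+\nabla\varphi_j\cdot\nabla(\varphi_j+2\log a_j)+\eps\chi_jh_j,\qquad0\le j\le d .
\]
Here $\mathcal T_0=2(H'/H)\p_\rho$, and $\mathcal T_j=2i\beta\p_{y_j}$ for $j\geq1$.

Let $\mathcal I_0$ invert $\mathcal T_0$ by radial integration from $\rho=\ell$. For $j\geq 1$, let $\mathcal I_j$ invert $\mathcal T_j$ on $0<y_j<\pi R$ by integration from the midpoint, followed by a cut-off near the endpoints and periodic extension. The cut-off differs from one only where $\dist(y_j,\pi R\mathbb Z)\le\ell/\sqrt{2d}$. Put
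\[
\varphi^1=-\mathcal I\mathcal N(0),\qquad\varphi=-\mathcal I\mathcal N(\varphi^1).
\]

Say that a function has \emph{size} $\sigma$ if its $k$th derivatives are $O(\sigma K^{-k})$. The operators $\mathcal I_j$ multiply sizes by $R$. By Lemma \ref{lem:g}(b), $\mathcal N(0)$ has size $\eps$, up to order eight. On functions of size $1$, the map $\mathcal N$ multiplies sizes of differences by $\eps$, with a loss of two derivatives. Hence $\varphi$ has size $\eps R$, up to order six. Away from the cut-offs in $\mathcal I_j$,
\[
\mathcal T_j\varphi_j+\mathcal N_j(\varphi)=\mathcal N_j(\varphi)-\mathcal N_j(\varphi^1)=O(\eps(\eps R)^2)=O(K^{-3}).
\]
For $j\geq1$, $a_j$ is constant along the lines of integration, so $\varphi_j$ is supported in $\{K^{-6}\le a_j\le K^3\}$. By \eqref{eq:dominate}, the cut-offs in $\mathcal I_j$ therefore cause only negligible errors. For $\rho\le\ell$ we have $\am\ge cM$, and $E_0$ is negligible for the same reason. For $\rho\ge\ell/2$ we have shown that
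\begin{align}\label{eq:E0}
E_0=\eps\Big(g(u_0)-\sum_\nu h_\nu\Rea Z_\nu\Big)+O(K^{-3}\am).
\end{align}
In particular $|E_0|\le C\eps\am$.

\emph{Step 4: The bound for $\Pi E_0$.} Fix $X$ with $\rho\ge3\ell/4$. Let $\xi_{jl}=\nabla\phi_{jl}$ and $\xi_0=\nabla\rho(X)$; if $\rho\geq 3R/2$, let $\xi_0$ be any unit vector in $y$-space. Taylor's formula gives, for $|Y|\le K^{1/4}$,
\begin{align}\label{eq:Taylor}
Z_\nu(X+Y)=e^{i\xi_\nu\cdot Y}\big(Z_\nu(X)+p_\nu(Y)\big)+O(K^{-2}\langle Y\rangle^C\am(X)).
\end{align}
Here $p_\nu$ is a quadratic polynomial with $p_\nu(0)=0$ and coefficients $O(K^{-1}\am(X))$. Put
\[
P=\sum_\nu\Rea\big(e^{i\xi_\nu\cdot Y}Z_\nu(X)\big),\qquad P_1=\sum_\nu\Rea\big(e^{i\xi_\nu\cdot Y}p_\nu(Y)\big).
\]
Since $\beta$ is small, $|\sum k_\nu\xi_\nu|\ge0.95|k|$ for all real vectors $k=(k_\nu)$. In particular the $\xi_\nu$ are uniformly independent. Varying only the phase of the largest wave shows that $P$ satisfies the hypothesis of Lemma \ref{lem:g}(a) on every unit ball, with $a=\am(X)$. Therefore
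\[
\Pi g(u_0)(X)=\int\kappa(Y)\big(g(P)+g'(P)P_1\big)\,dY+O(K^{-3/2}\am).
\]

Expand $g(P)$ and $g'(P)$ in Fourier series. As $g$ is odd, only frequencies $\sum k_\nu\xi_\nu$ with $\sum k_\nu$ odd occur in the integrand. Either $|k|^2\ge3$, and $\hat\kappa=0$ near this frequency, or $|k|=1$, and $\hat\kappa=1$ near it. The term $g'(P)P_1$ thus contributes nothing, because $p_\nu(0)=0$. By an integration by parts on the torus, the part of $g(\sum r_\nu\cos\vartheta_\nu)$ with $|k|=1$ is $\sum h_\nu(r)r_\nu\cos\vartheta_\nu$. Hence
\[
\Pi g(u_0)=\sum_\nu h_\nu\Rea Z_\nu+O(K^{-3/2}\am).
\]
The functions $h_\nu Z_\nu$ also have expansions of the form \eqref{eq:Taylor}, so $\Pi(h_\nu Z_\nu)=h_\nu Z_\nu+O(K^{-2}\am)$. Now \eqref{eq:E0} and \eqref{eq:param} show that $\Pi E_0$ is negligible.

At the end of Step 3 we have $a_j\equiv M^{-1}$ and $\varphi_j=0$ for $j\ge1$, while $\varphi_0$ is radial and independent of $t$. We switch off the $a_j$, leaving $\varphi_0$ unchanged.

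\emph{Step 5: Removing the spherical waves.} Apart from $u_+$ and the factor $\theta(2\rho/R)$, we now have $u_0=U^*:=\alpha_*\Rea(He^{\varphi_0})$. For $0<s\le\alpha_*$, let $U_s$ be the radial solution of $\D_yU+U+\eps g(U)=0$ with $U_s(0)=s$.

By variation of constants, a regular radial solution of $(\D_y+1)w=S$ with $w(0)=0$ satisfies
\[
|w|+|w'|\le C\langle\rho\rangle^{-(d-1)/2}\int_0^\rho\langle\sigma\rangle^{(d-1)/2}|S(\sigma)|\,d\sigma .
\]
Put $a=s\langle\rho\rangle^{-(d-1)/2}$, and recall that $\eps R=o(1)$. We claim that for $\rho\le R$ the functions
\begin{align}\label{eq:radial}
U_s-sJ,\qquad s\p_sU_s-sJ,\qquad s^2\p_s^2U_s
\end{align}
and their radial derivatives are $O(\eps Ra)$. For the first two this follows from $|g'|\le C$ and Gronwall's lemma. The equation for the third contains the additional source $\eps g''(U_s)(s\p_sU_s)^2$. We have $|U_s|+|U_s'|\ge ca$ and $|U_s''|\le Ca$, so $\{|U_s|\le2\}$ meets each unit interval in measure $O(1/a)$. The modulus of this source therefore has integral $O(\eps a)$ over each unit interval, and the claim follows. By the equation, also $D_y^2(U_s-sJ)=O(\eps Ra)$.

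First we interpolate: $u_0=(1-\chi)U^*+\chi U_{\alpha_*}$, where $\chi(t)$ goes from $0$ to $1$. If $E^*$ is the error of $U^*$, then up to negligible terms
\[
E_0=(1-\chi)E^*+\chi''(U_{\alpha_*}-U^*)+\eps\big(g(u_0)-(1-\chi)g(U^*)-\chi g(U_{\alpha_*})\big).
\]
All three terms are $O(\eps\am)$. Since $E^*$ does not depend on $t$ and $\kappa$ is even in $t$, we have $\Pi(\chi E^*)=\chi\Pi E^*+O(\eps T^{-2}\am)$. The second term is $O(\eps RT^{-2}\am)$. For the third we use Lemma \ref{lem:g}(a) with $P=\alpha_*J$ and $\delta=C\eps R$. The terms of order zero and one cancel, so its image under $\Pi$ is $O(\eps(\eps R)^{3/2}\am)$. By \eqref{eq:param}, (iv) holds.

Next we take $u_0=U_{\alpha_0(t)}$ and $\gamma:D^2=(\alpha_0''/\alpha_0)\D_y$, and lower $\alpha_0$ from $\alpha_*$ to $K^{-5}$. By \eqref{eq:radial}, $E_0=O(\eps RT^{-2}\am\log^2K)$ up to negligible terms, so $E_0$ is negligible. Then we switch off the spherical wave.

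Only $u_+$ remains, and $g(u_+)=u_+$. We lower $\alpha_+$ to $K^{-d}$ without error, using the coefficient $\alpha_+''/((1+\eps)\alpha_+)$ of $\p_{x_+}^2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:critical}}
\emph{Step 1: The nonlinearity.} Let $K_1$ be large, and write $\eps_k,T_k$ for the parameters belonging to $K_k$. Define $\lambda_k=K_k^3$ and $s_k$ by
\[
\lambda_{k+1}^2=(1+\eps_k)\lambda_k^2,\qquad s_0=1,\quad s_1=K_1^{-2d},\quad s_{k+1}=K_k^{-2d}s_k\qquad(k\geq1).
\]
Since $\eps_k=\lambda_k^{-5/8}$, the sequence $\lambda_k$ grows like $k^{8/5}$. Hence $\sum T_k/\lambda_k=\sum\lambda_k^{-19/30}<\infty$. Put
\[
f(s)=\lambda_1^2s+\sum_{k\ge1}\eps_k\lambda_k^2\,s\,\theta(s/s_k).
\]
This function is continuous, odd, and smooth away from zero. It is increasing because the $\eps_k$ are small. It satisfies (a) because $|\log s_k|\ge k$. For $|s|\le s_{k-1}$,
\begin{align}\label{eq:fk}
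f(s)=\lambda_k^2\big(s+\eps_ks_kg(s/s_k)\big)+O(\lambda_k^2s_{k+1}).
\end{align}

\emph{Step 2: The approximate solution.} Let $t_1=0$, $t_{k+1}=t_k+C_*T_k/\lambda_k$ and $t_\infty=\lim t_k<\infty$. On the slab $\Sigma_k=\{t_k\le t<t_{k+1}\}$ we use Proposition \ref{prop:step} with $K=K_k$ and $\alpha=(s_{k-1}/s_k)^{1/2}$. Lengths are divided by $\lambda_k$, and $\bar u,u_0,\am$ are multiplied by $s_k$. The roles of $x_-$ and $x_+$ alternate from slab to slab. By (i) the pieces fit together. We keep the names $\bar u,u_0,\am,\gamma$.

Let $\lambda(t)$ be a smooth function which is comparable to $\lambda_k$ on $\Sigma_k$ and satisfies $|\lambda'|\le C\lambda^2$. Let $\eps=\lambda^{-5/8}$. Let $\Pi_k$ be the correspondingly rescaled version of $\Pi$, and put $E=(I+\gamma):D^2u_0+f(u_0)$. By (iv) and \eqref{eq:fk}, within distance $2K_k^{1/4}/\lambda_k$ of $\Sigma_k$ we have
\begin{align}\label{eq:E}
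|E|\le C\eps\lambda^2\am,\qquad|\Pi_k(1_{\Sigma_k}E)|+\lambda^{-1}|\nabla\Pi_k(1_{\Sigma_k}E)|\le C\lambda\am .
\end{align}
Here we used that $E_0$ is negligible outside its slab. The gradient bound follows from (ii), since $\Pi E_0$ has bounded spectrum.

\emph{Step 3: Absorbing the error.} Let $\mathsf q$ be the kernel with symbol $(1-\hat\kappa(\xi))/(1-|\xi|^2)$. It has the singularity of the Newtonian potential, and it is smooth and rapidly decreasing away from zero. For $\mathsf q_k=\mathsf q\,\theta(|Y|K_k^{-1/4})$ we therefore have $(\D+1)\mathsf q_k=\delta_0-\kappa_k$, where $\delta_0$ is the Dirac mass. The function $\kappa_k$ is smooth and supported in $|Y|\le2K_k^{1/4}$. Every Schwartz seminorm of $\kappa_k-\kappa$ is $O(K_k^{-N})$ for all $N$.

Rescaling gives convolution operators $\mathcal Q_k$ and $\tilde\Pi_k$ with $(\D+\lambda_k^2)\mathcal Q_k=1-\tilde\Pi_k$. The estimate \eqref{eq:E} remains true for $\tilde\Pi_k$.

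Fix $p>n$. Let $\mathcal B$ be the set of functions $S$ on $\{0<t<t_\infty\}$, extended by zero, such that
\[
\Big(\fint_{B_{1/\lambda}(X)}|S|^p\Big)^{1/p}\le(\lambda\am)(X)\quad\mbox{whenever }0<t<t_\infty .
\]
This set is convex, and it is compact and metrizable for the weak $L^p_{loc}$ topology. For $S\in\mathcal B$ put
\[
v_k=\mathcal Q_k(1_{\Sigma_k}(S-E)),\qquad v=\sum_kv_k,\qquad\sigma=\sum_k\tilde\Pi_k(1_{\Sigma_k}(S-E)),\qquad u=u_0+v .
\]
At each point at most two terms of each sum are non-zero. From \eqref{eq:E} and (ii),
\[
|v|+\lambda^{-1}|\nabla v|\le C\eps\am,\qquad|\sigma|+\lambda^{-1}|\nabla\sigma|\le C\lambda\am .
\]
By the Calder\'on--Zygmund estimate, the local $L^p$ means of $D^2v$ are $O(\eps\lambda^2\am)$. Define
\[
\Gamma=\frac{\sigma D^2\bar u}{|D^2\bar u|^2+\lambda^2|\nabla\bar u|^2},\qquad b_0=\frac{\lambda^2\sigma\nabla\bar u}{|D^2\bar u|^2+\lambda^2|\nabla\bar u|^2},\qquad A=I+\gamma+\Gamma .
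\]
Then $\Gamma:D^2\bar u+b_0\cdot\nabla\bar u=\sigma$. By (ii) and (iii),
\[
\lambda|\Gamma|+|\nabla\Gamma|+|b_0|+\lambda^{2/3}|\gamma|+|\nabla\gamma|\le C .
\]
Since $\D v=S-E-\sigma-\sum\lambda_k^2v_k$, we find that
\[
A:D^2u+b_0\cdot\nabla u+f(u)=S+\mathcal R(S),
\]
where
\[
\mathcal R(S)=\Big(f(u)-f(u_0)-\sum_k\lambda_k^2v_k\Big)+\gamma:D^2v+\Gamma:D^2(u-\bar u)+b_0\cdot\nabla(u-\bar u).
\]
By \eqref{eq:fk} and (iii), the local $L^p$ means of $\mathcal R(S)$ on $\Sigma_k$ are at most
\[
C\lambda\am\,\big(K_k^3\eps_k^2+K_k^{3-d}+K_k^{-33/40}\big).
\]
So for large $K_1$, the map $-\mathcal R$ sends $\mathcal B$ into itself. It is also weakly continuous. Indeed, if $S$ converges weakly, then $v$, $\nabla v$ and $\sigma$ converge locally uniformly, and $D^2v$ converges weakly. The Schauder--Tychonoff theorem provides a fixed point.

For this fixed point, $u$ solves $\di(A\nabla u)+f(u)=b\cdot\nabla u$ in $\{0<t<t_\infty\}$, where $b=\di A-b_0$ is bounded. We have $u\not\equiv0$, because $|u-\bar u|\le\am/2$ and $\bar u$ is a plane wave of amplitude $\am$ at $t=t_2$. As $t\to t_\infty$, the quantities $A-I$, $u$ and $\nabla u$ tend to zero uniformly. For $t\ge t_\infty$ we put $A=I$, $b=0$ and $u=0$. Then $A$ is Lipschitz and uniformly elliptic, and $u$ is a $C^1$ weak solution in $\{t>0\}$. \qed

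\begin{thebibliography}{BGM19}

\bibitem[AKS62]{AKS62} N. Aronszajn, A. Krzywicki and J. Szarski, \emph{A unique continuation theorem for exterior differential forms on Riemannian manifolds}, Ark. Mat. 4 (1962), 417--453.

\bibitem[BGM19]{BGM19} A. Banerjee, N. Garofalo and R. Manna, \emph{Carleman estimates for Baouendi--Grushin operators with applications to quantitative uniqueness and strong unique continuation}, arXiv:1903.08382.

\bibitem[BM18]{BM18} A. Banerjee and R. Manna, \emph{Space like strong unique continuation for sublinear parabolic equations}, arXiv:1812.10246.

\bibitem[Bre91]{B91} Y. Brenier, \emph{Polar factorization and monotone rearrangement of vector-valued functions}, Comm. Pure Appl. Math. 44 (1991), 375--417.

\bibitem[CU67]{CU67} C. V. Coffman and D. F. Ullrich, \emph{On the continuation of solutions of a certain non-linear differential equation}, Monatsh. Math. 71 (1967), 385--392.

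\bibitem[GL86]{GL86} N. Garofalo and F.-H. Lin, \emph{Monotonicity properties of variational integrals, $A_p$ weights and unique continuation}, Indiana Univ. Math. J. 35 (1986), 245--268.

\bibitem[Hei70]{H70} J. W. Heidel, \emph{Uniqueness, continuation, and nonoscillation for a second order nonlinear differential equation}, Pacific J. Math. 32 (1970), 715--721.

\bibitem[Jez25]{J25} C. Jeznach, \emph{Elliptic unique continuation below the Lipschitz threshold}, arXiv:2507.23614.

\bibitem[KLP25]{KLP25} S. Krymskii, A. Logunov and F. Pagano, \emph{Eigenfunctions with double exponential rate of localization}, arXiv:2501.15354.

\bibitem[Man98]{M98} N. Mandache, \emph{On a counterexample concerning unique continuation for elliptic equations in divergence form}, Math. Phys. Anal. Geom. 1 (1998), 273--292.

\bibitem[McC97]{Mc97} R. J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math. 128 (1997), 153--179.

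\bibitem[Pli63]{P63} A. Pli\'s, \emph{On non-uniqueness in Cauchy problem for an elliptic second order differential equation}, Bull. Acad. Polon. Sci. 11 (1963), 95--100.

\bibitem[R\"ul18]{R18} A. R\"uland, \emph{Unique continuation for sublinear elliptic equations based on Carleman estimates}, J. Differential Equations 265 (2018), 6009--6035; arXiv:1801.05563.

\bibitem[Ser18]{S18} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem[ST18]{ST18} N. Soave and S. Terracini, \emph{The nodal set of solutions to some elliptic problems: sublinear equations, and unstable two-phase membrane problem}, Adv. Math. 334 (2018), 243--299.

\bibitem[STo24]{STo24} N. Soave and G. Tortone, \emph{On the nodal set of solutions to some sublinear equations without homogeneity}, Arch. Ration. Mech. Anal. (2024); arXiv:2204.10161.

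\bibitem[SW18]{SW18} N. Soave and T. Weth, \emph{The unique continuation property of sublinear equations}, SIAM J. Math. Anal. 50 (2018), 3919--3938.

\bibitem[Tar97]{T97} S. Tarama, \emph{Local uniqueness in the Cauchy problem for second order elliptic equations with non-Lipschitzian coefficients}, Publ. Res. Inst. Math. Sci. 33 (1997), 167--188.

\end{thebibliography}

\end{document}
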